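\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks

\begin{document}

\title[No three on a line and no four on a circle]{Extensible sets with no three points on a line\\ and no four on a circle}
\author{Claude}
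\date{Autonomous unpublished manuscript}

\begin{abstract}
    We construct an infinite set of lattice points in the plane, no three collinear and no four concyclic, that has $\Omega(n)$ points in $[n]^2$ for every large $n$. This strengthens a theorem of Ghosal and Goenka, which allows three points on a line. It also settles the extensible no-three-in-line problem up to a constant factor, disproving a conjecture of Erde. In every dimension $d$, we obtain a subset of $\Z^d$ of linear growth with no $d+1$ points on a hyperplane. The sets are produced by a random greedy process run inside a sparse random subset of the lattice.
\end{abstract}

\maketitle

\section{Introduction}

Dudeney's no-three-in-line problem~\cite{Dud} asks how many points of $[n]^2$ can be chosen with no three collinear. The answer has order $n$, as Erd\H{o}s showed using a parabola modulo a prime close to $n$ (see~\cite{Roth}). This example changes completely as $n$ grows, and the \emph{extensible} problem asks for a single set $S \subset \Z^2$ that is large in every box. Erde~\cite[Problem~5]{Open} conjectured that a set without collinear triples must satisfy $\liminf_{n \to \infty} |S \cap [n]^2|/n = 0$; see also Green~\cite[Problem~72]{Green}. Nagy, Nagy, and Woodroofe~\cite{NNW} conjectured the opposite, and constructed sets with $|S \cap [n]^2| = \Omega(n/\log^{1+\delta} n)$ for each $\delta > 0$. Ghosal~\cite{Gho} raised this to $\Omega(n/\sqrt{\log n})$, which is the best previous bound that we know of.

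In the no-four-on-a-circle problem of Erd\H{o}s and Purdy, the forbidden configurations are concyclic and collinear quadruples. The maximum in $[n]^2$ again has order $n$~\cite{Thi}; see~\cite{DX,GGGKKP,GGK} for improved constants. Ghosal and Goenka~\cite[Theorem~1.1]{GG} proved that linear growth is possible in the extensible version of this problem. We show that it remains possible when collinear triples are forbidden as well.

\begin{theorem}
\label{thm:main}
    There is a set $S \subset \Z^2$ with no three points on a line and no four points on a circle such that $|S \cap [n]^2| \ge cn$ for all sufficiently large $n$, where $c > 0$ is an absolute constant.
\end{theorem}

Theorem~\ref{thm:main} contains the main theorems of both \cite{Gho} and \cite{GG}, and it shows that Erde's conjecture is false. The same proof gives sets in general position in every dimension.

\begin{theorem}
\label{thm:high}
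    For every $d \ge 2$, there are a constant $c_d > 0$ and a set $S \subset \Z^d$ with no $d+1$ points on a hyperplane such that $|S \cap [n]^d| \ge c_d n$ for all sufficiently large $n$.
\end{theorem}

Both theorems are optimal up to the constant, since $[n]^d$ is covered by $n$ hyperplanes. There has also been closely related progress on finite problems. Pham, Le Quang-Ham, and Xue~\cite{PQX} proved that any $N$ points in the plane with $O(\sqrt N)$ on each line include $\Omega(\sqrt N)$ points with no three collinear. Prellberg~\cite{Pre} used a sweep through $[n]^2$ to find $(1.505 - o(1))n$ such points. We do not use these results.

We now outline the proof in the plane. In~\cite{GG}, each $x \in \N^2$ is sampled with probability $\alpha/\|x\|_\infty$, and the outermost point of each forbidden configuration is then deleted. At this density, a typical point of $[n]^2$ lies in about $\alpha^2 \log n$ collinear triples, which is too many for deletion. We instead sample with the larger probability $\|x\|_\infty^{-1+\eps}$. After a negligible number of deletions, this gives a \emph{host set} in which the lines with at least three points form no short cycles. We then visit the host set from the origin outwards, selecting each point with a probability given by its current weight. A point that would complete a collinear triple normally has its weight set to zero, and a point that escapes this fate has its weight increased in compensation. The logarithmic number of triples now costs a factor $\exp(O(\alpha^2 \log n))$ in a typical weight. For a small constant $\alpha$, this is less than the factor $n^\eps$ by which we oversampled.

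Passing to a random subset to remove short cycles is a standard step in work on uncrowded hypergraphs~\cite{DLR,KPS}. Our process is adapted from Martinsson's process for triangle-free graphs~\cite{Mar}. A version with capped weights appears in~\cite{BFSSZ}, and hypergraph versions appear in~\cite{Dha,DLMVY,YZ}. Two features of our problem need further arguments. Triples on a common line overlap in pairs, so their hypergraph is far from linear, and we need one outcome that succeeds at all scales. We deal with the first by switching a line off once it has carried too much weight. We deal with the second by dominating each error term by a supermartingale with small increments.

\begin{remark}
    Our constants are small, and we do not determine the best ones. An upper bound for the extensible no-three-in-line problem that improves on the trivial constant is given in~\cite{GJMN}. For $d \ge 3$, one would also like to forbid $d+2$ points on a sphere in Theorem~\ref{thm:high}. We do not prove this, although Remark~\ref{rem:spheres} shows that $2d+2$ points on a sphere can be forbidden.
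\end{remark}

Section~\ref{sec:proof} deduces both theorems from two lemmas, one on the host set and one on the process. The process is analysed in Section~\ref{sec:process}. Sections~\ref{sec:count} and~\ref{sec:cycles} contain the lattice point counts, which are used in Section~\ref{sec:host} to build the host set.

\vspace{8pt}

\paragraph{\textbf{Asymptotic notation.}}
The dimension $d \ge 2$ is fixed throughout. Both $a = O(b)$ and $a \lesssim b$ mean that $a \le Cb$ for a constant $C$ depending only on $d$, and $a = \Omega(b)$ means $b = O(a)$. In particular, implicit constants never depend on the parameter $\alpha$.

\section{Proof of the main results}
\label{sec:proof}

We prove the two theorems together. Set
\begin{equation*}
    \eta \defeq \frac{1}{200d^3} \quad \text{and} \quad \eps \defeq \frac{\eta}{10d}.
\end{equation*}
For an integer $T \ge 0$, write $B_T \defeq [2^T]^d$ and $R_T \defeq B_T \setminus B_{T-1}$, with $R_0 \defeq B_0$. A point $x \in R_T$ has \emph{level} $t(x) \defeq T$. The \emph{top level} and \emph{bottom level} of a finite set are the largest and smallest levels of its points. A \emph{circuit} is a minimal affinely dependent set. We use four families of subsets of $\N^d$.
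\begin{itemize}
    \item For $i \in \{1,2\}$, the family $\cF_i$ consists of the sets of $d+i$ points that lie on a hyperplane and in which every $d$ points are affinely independent.
    \item If $d = 2$, then $\cF_3$ consists of the vertex sets of isosceles trapezia, including rectangles, and $\cF_0$ consists of all other concyclic quadruples.
    \item If $d \ge 3$, then $\cF_3$ is empty, and $\cF_0$ consists of the circuits with at most $d$ points.
\end{itemize}
In the plane, $\cF_1$ and $\cF_2$ are simply the collinear triples and the collinear quadruples.

Let $V \subset \N^d$. A \emph{block} of $V$ is a set of at least $d+1$ points of the form $V \cap H$, where $H$ is a hyperplane. A \emph{cycle} of length $k \ge 2$ consists of distinct blocks $e_1, \dots, e_k$ and distinct points $v_1, \dots, v_k$ with $v_i \in e_i \cap e_{i+1}$, where indices are taken modulo $k$. Two distinct points of $V$ are \emph{neighbours} if they lie in a common block, or in a common member of $\cF_3$ contained in $V$. Let $\cF_i(V,T)$ be the family of members of $\cF_i$ that are contained in $V$ and have top level $T$. Finally, for a finite set $F$, put
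\begin{equation*}
    \sigma(F) \defeq \prod_{x \in F} 2^{-\eps t(x)}.
\end{equation*}
Our first lemma provides the host set.

\begin{lemma}
\label{lem:host}
    There is a set $V \subset \N^d$ with the following properties.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item No member of $\cF_0$ is contained in $V$.
        \item There is no cycle of length $2$, $3$, or $4$.
        \item We have $|V \cap B_T| \lesssim 2^{(1+\eps)T}$ for all $T$, and $|V \cap R_T| \ge \frac12 \cdot 2^{(1+\eps)T}$ for all large $T$.
        \item Every point of $V \cap R_T$ has $O(2^{2\eta T})$ neighbours.
        \item For $T \ge 1$, the sum of $\sigma(F)$ over $F \in \cF_i(V,T)$ is $O(T2^T)$ if $i = 1$, and $O(2^T)$ if $i \in \{2,3\}$.
    \end{enumerate}
\end{lemma}

Fix such a set $V$. By (a), any $d$ points of $V$ are affinely independent, so any $d+i$ points of a block form a member of $\cF_i$ for $i \in \{1,2\}$. By (b), two points lie in at most one block. List $V$ in order of nondecreasing level, and identify each point with its position $1, 2, 3, \dots$ in the list.

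We now define the process. Let $0 < \alpha \le 1/4$, and give each $x \in V$ the initial weight $w_0(x) \defeq \alpha 2^{-\eps t(x)}$. At step $u = 1, 2, \dots$, put $\pi_u \defeq w_{u-1}(u)$. Conditionally on the past, let $\xi_u = 1$ with probability $\pi_u$, and let $\xi_u = 0$ otherwise. We call $u$ \emph{selected} if $\xi_u = 1$. We say that $u$ \emph{threatens} a point $x > u$ if $u$ and $x$ lie in a block $e$ and
\begin{enumerate}[label=(T\arabic*)]
    \item at least $d-1$ points $v \in e$ with $v < u$ are selected,
    \item $\sum_{v \in e,\, v < u} \pi_v \le d$, and
    \item $w_{u-1}(x) \le 1/4$.
\end{enumerate}
These conditions are determined before step $u$. The weights are updated by
\begin{equation}
\label{eqn:update}
    w_u(x) \defeq
    \begin{dcases}
        \xi_u & \text{if } x = u,\\
        w_{u-1}(x) \, \frac{1-\xi_u}{1-\pi_u} & \text{if $u$ threatens $x$},\\
        w_{u-1}(x) & \text{otherwise}.
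    \end{dcases}
\end{equation}
By (T3) and induction, $w_u(x) \le 1/2$ whenever $x > u$. Hence $\pi_u \le 1/2$ for every $u$, and the process is well defined. We will twice use the inequality
\begin{equation}
\label{eqn:convex}
    1 - p \ge 4^{-p} \quad \text{for } 0 \le p \le 1/2.
\end{equation}

Let $X_T$ be the number of selected points in $R_T$, and let $Y_{3,T}$ be the number of members of $\cF_3(V,T)$ all of whose points are selected. For $i \in \{1,2\}$, define
\begin{equation*}
    Y_{i,T} \defeq \sum_{F \in \cF_i(V,T)} \; \sum_{u \in F} \pi_u \prod_{v \in F \setminus \{u\}} \xi_v.
\end{equation*}

\begin{lemma}
\label{lem:process}
    There is a constant $C$, depending only on $d$, such that for each $0 < \alpha \le 1/4$, almost surely the following hold for all sufficiently large $T$:
    \begin{equation*}
        X_T \ge \frac{\alpha}{3} 2^T, \qquad Y_{1,T} \le C\alpha^3 T 2^T, \qquad Y_{2,T} \le C\alpha^3 2^T, \qquad Y_{3,T} \le C\alpha^3 2^T.
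    \end{equation*}
\end{lemma}

Lemmas~\ref{lem:host} and~\ref{lem:process} are proved in Sections~\ref{sec:host} and~\ref{sec:process}, respectively. Here is how they imply the theorems.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:high}]
    Fix an outcome for which the conclusion of Lemma~\ref{lem:process} holds and no point $x$ with $\pi_x = 0$ is selected. Call a point \emph{bad} if it is the last point of a member of $\cF_1 \cup \cF_3$ consisting of selected points. Let $S$ be the set of selected points that are not bad. Then $S$ contains no member of $\cF_0 \cup \cF_1 \cup \cF_3$. So $S$ has no $d+1$ points on a hyperplane and, if $d = 2$, no four points on a circle.

    We bound the number of bad points in $R_T$ for $T \ge 1$. At most $Y_{3,T}$ of them arise from $\cF_3$. To handle the others, call a point $x$ \emph{heavy} if $\pi_x > 1/4$.

    Suppose first that $x \in R_T$ is selected and heavy, and let $A$ be the set of points that threaten $x$. By \eqref{eqn:update} and \eqref{eqn:convex},
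    \begin{equation*}
        \frac14 < \pi_x \le \alpha 2^{-\eps T} \prod_{u \in A} (1-\pi_u)^{-1} \le \frac14 \cdot 2^{-\eps T} \cdot 4^{\sum_{u \in A} \pi_u},
    \end{equation*}
    so $\sum_{u \in A} \pi_u > \eps T/2$. For each $u \in A$, condition (T1) gives a set $F \in \cF_1(V,T)$ consisting of $u$, $x$, and $d-1$ selected points preceding $u$. The pair $(F,u)$ contributes $\pi_u$ to $Y_{1,T}$. Thus the sets with last point $x$ contribute more than $\eps T/2$ to $Y_{1,T}$. It follows that $R_T$ contains at most $2Y_{1,T}/(\eps T)$ selected heavy points.

    Now suppose that $x \in R_T$ is not heavy and is the last point of a set $F \in \cF_1$ of selected points. Let $u$ be the second last point of $F$, and let $e$ be the block containing $F$. Then $u$ does not threaten $x$, since otherwise $\xi_u = 1$ would force $\pi_x = 0$. Condition (T1) holds because of the other points of $F$. Condition (T3) also holds, since once the weight of $x$ exceeds $1/4$ it stays unchanged until step $x$. Therefore (T2) fails, and
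    \begin{equation*}
        \sum_{v \in e \setminus F,\, v < u} \pi_v > d - \frac{d-1}{2} \ge 1.
    \end{equation*}
    For each $v$ in this sum, the pair $(F \cup \{v\}, v)$ contributes $\pi_v$ to $Y_{2,T}$. So the sets with last point $x$ contribute at least $1$ to $Y_{2,T}$, and there are at most $Y_{2,T}$ such points $x$.

    Combining these bounds, for all large $T$ we have
    \begin{equation*}
        |S \cap R_T| \ge X_T - \frac{2Y_{1,T}}{\eps T} - Y_{2,T} - Y_{3,T} \ge \left(\frac{\alpha}{3} - \left(\frac{2}{\eps} + 2\right) C\alpha^3\right) 2^T \ge \frac{\alpha}{4} 2^T,
    \end{equation*}
    provided that $\alpha$ was chosen small enough in terms of $d$. Taking $T = \lfloor \log_2 n \rfloor$ gives $|S \cap [n]^d| \ge \alpha n/8$ for all large $n$.
\end{proof}

\section{The selection process}
\label{sec:process}

By \eqref{eqn:update}, the weight of each point is a martingale. A product of weights need not be one, because a single point may threaten several of its factors. The absence of short cycles keeps this effect bounded.

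\begin{lemma}
\label{lem:common}
    For distinct $x, y \in V$, the sum of $\pi_u$ over all points $u$ that threaten both $x$ and $y$ is at most $d+1$.
\end{lemma}

\begin{proof}
    Suppose that $x$ and $y$ lie in a block $e$. A point outside $e$ that shares a block with each of $x$ and $y$ would create a cycle of length $2$ or $3$. So every $u$ in the sum belongs to $e$. Applying (T2) to the last such $u$ bounds the sum by $d + 1/2$.

    Suppose instead that no block contains both $x$ and $y$. We claim that the sum has at most one term. Otherwise there are distinct points $u, u'$ and blocks $e_1 \supset \{x,u\}$, $e_2 \supset \{u,y\}$, $e_3 \supset \{y,u'\}$, and $e_4 \supset \{u',x\}$. The only possible coincidences among these blocks are $e_1 = e_4$ and $e_2 = e_3$. According as none, one, or both occur, we get a cycle of length $4$, $3$, or $2$, contrary to Lemma~\ref{lem:host}~(b).
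\end{proof}

Let $U \subseteq F \subset V$ with $|F| \le d+2$. Let $k_u$ be the number of points of $F$ that $u$ threatens. For $j \ge 0$, define
\begin{equation}
\label{eqn:Z}
    Z_j(F,U) \defeq \prod_{v \in F \setminus U} w_j(v) \cdot \prod_{v \in U} w_{\min\{j,v-1\}}(v) \cdot \prod_{u=1}^j (1-\pi_u)^{\max\{k_u-1,0\}}.
\end{equation}

\begin{lemma}
\label{lem:super}
    The sequence $Z_j = Z_j(F,U)$ is a supermartingale with values in $[0,1]$, and $Z_0 = \alpha^{|F|} \sigma(F)$. It can change at step $u$ only if $F$ contains $u$ or a neighbour of $u$. Moreover, if $j \ge \max F$, then
    \begin{equation}
    \label{eqn:dominate}
        \prod_{v \in U} \pi_v \prod_{v \in F \setminus U} \xi_v \lesssim Z_j.
    \end{equation}
\end{lemma}

\begin{proof}
    Condition on the first $u-1$ steps, which determine $\pi_u$ and $k_u$. If $k_u = 0$, then $Z_u = Z_{u-1}$ unless $u \in F \setminus U$. In the latter case, the factor $\pi_u$ is replaced by $\xi_u$, which preserves the expectation. If $k_u \ge 1$ and $u \notin F \setminus U$, then
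    \begin{equation*}
        Z_u = Z_{u-1} \left(\frac{1-\xi_u}{1-\pi_u}\right)^{k_u} (1-\pi_u)^{k_u-1} = Z_{u-1} \, \frac{1-\xi_u}{1-\pi_u},
    \end{equation*}
    which again has expectation $Z_{u-1}$. If $k_u \ge 1$ and $u \in F \setminus U$, then $Z_u$ has the factor $\xi_u(1-\xi_u) = 0$. Hence $(Z_j)$ is a supermartingale. The claims about its range, its initial value, and the steps at which it changes follow from the definition.

    When $j \ge \max F$, the first two products in \eqref{eqn:Z} make up the left-hand side of \eqref{eqn:dominate}. By Lemma~\ref{lem:common},
    \begin{equation*}
        \sum_u \pi_u \max\{k_u-1,0\} \le \sum_u \pi_u \binom{k_u}{2} \le (d+1)\binom{d+2}{2}.
    \end{equation*}
    So by \eqref{eqn:convex}, the third product is at least a positive constant depending only on $d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:process}]
    Fix $T \ge 1$, and let $\ell \defeq |V \cap B_T| \lesssim 2^{1.01T}$. For $0 \le j \le \ell$, define
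    \begin{equation*}
        M^{0}_j \defeq \sum_{x \in V \cap R_T} w_j(x), \qquad M^{3}_j \defeq \sum_{F \in \cF_3(V,T)} Z_j(F,\emptyset),
    \end{equation*}
    and, for $i \in \{1,2\}$,
    \begin{equation*}
        M^{i}_j \defeq \sum_{F \in \cF_i(V,T)} \; \sum_{v \in F} Z_j(F,\{v\}).
    \end{equation*}
    Then $M^0$ is a martingale with $M^0_\ell = X_T$, and Lemma~\ref{lem:host}~(c) gives $M^0_0 \ge \alpha 2^{T-1}$ for large $T$. For $i \in [3]$, Lemma~\ref{lem:super} shows that $M^i$ is a supermartingale with $Y_{i,T} \lesssim M^i_\ell$. Every set $F$ involved has at least three points, so Lemma~\ref{lem:host}~(e) gives
    \begin{equation*}
        M^1_0 \lesssim \alpha^3 T 2^T \quad \text{and} \quad M^2_0 + M^3_0 \lesssim \alpha^3 2^T.
    \end{equation*}

    Next we bound the increments. By Lemma~\ref{lem:host}~(d), there is $D = O(2^{2\eta T})$ such that every point of $V \cap B_T$ has at most $D-1$ neighbours. Each set $F$ above lies in $B_T$ and consists of at most $d+2$ mutual neighbours. So for $u \le \ell$, at most $D^{d+2}$ members of $\cF_i(V,T)$ contain $u$ or a neighbour of $u$. Since $2(d+2)\eta \le 0.01$, all four sequences have increments of absolute value $O(2^{0.01T})$.

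    By the Azuma--Hoeffding inequality for supermartingales, each of the events
    \begin{equation*}
        M^0_\ell \le M^0_0 - 2^{0.9T} \quad \text{and} \quad M^i_\ell \ge M^i_0 + 2^{0.9T} \quad (i \in [3])
    \end{equation*}
    has probability at most $\exp(-\Omega(2^{1.8T}/2^{1.03T}))$. This is summable in $T$, so almost surely none of these events occurs for large $T$. The lemma follows, since $2^{0.9T} \le \alpha^3 2^T \le \alpha 2^T/6$ for large $T$.
\end{proof}

\section{Coplanar and concyclic sets}
\label{sec:count}

It remains to construct the host set, and we start with the counting estimates. Define the \emph{mass} of a point $x$ and of a finite set $F$ by
\begin{equation*}
    \rho(x) \defeq 2^{-(d-1)t(x)} \quad \text{and} \quad \rho(F) \defeq \prod_{x \in F} \rho(x).
\end{equation*}
The masses of the points of $R_s$ sum to at most $2^s$. An integer vector is \emph{primitive} if its entries have greatest common divisor $1$. The \emph{height} of a hyperplane with primitive normal vector $a$ is $\|a\|_\infty$. The following is a standard form of Blichfeldt's lattice point bound.

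\begin{lemma}
\label{lem:lattice}
    Let $2 \le k \le d$, let $K \subset \R^k$ be an axis-parallel box with side lengths $n_1, \dots, n_k > 0$, and let $H \subset \R^k$ be a hyperplane with primitive normal $a$. If $H \cap K \cap \Z^k$ affinely spans $H$, then
    \begin{equation*}
        |H \cap K \cap \Z^k| \lesssim \frac{n_1 \cdots n_k}{\max_i |a_i| n_i}.
    \end{equation*}
\end{lemma}

\begin{proof}
    Choose $i$ attaining the maximum, and project along the $i$th coordinate. This maps $H \cap \Z^k$ bijectively to a coset of a sublattice of index $|a_i|$ in $\Z^{k-1}$. Let $A$ be the image of $H \cap K \cap \Z^k$, and triangulate its convex hull with vertex set $A$. There are at least $|A|/k$ full-dimensional simplices, and each has volume at least $|a_i|/(k-1)!$. Their total volume is at most $\prod_{j \ne i} n_j$.
\end{proof}

In particular, let $H \subset \R^d$ be a hyperplane of height $m$. Then
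\begin{equation}
\label{eqn:plane}
    |H \cap [N]^d| \lesssim \frac{N^{d-1}}{m} \quad \text{if $H \cap [N]^d$ affinely spans $H$, or if $m \le N$.}
\end{equation}
For the second case, note that the directions in $H$ are spanned by integer vectors with entries $a_j$ and $-a_i$ in positions $i$ and $j$ and zeros elsewhere. So if $H$ meets $[N]^d$, then Lemma~\ref{lem:lattice} applies to the box $[-N,2N]^d$.

Next we count circuits. We group them by their linear dependence, as in Katznelson's count of singular integer matrices~\cite{Kat}.

\begin{lemma}
\label{lem:circuit}
    Let $2 \le k \le d$, let $s \le t_1 \le \dots \le t_k$, and let $x_0 \in R_s$. Then
    \begin{equation*}
        \sum \rho(x_1) \cdots \rho(x_k) \lesssim (t_k+1) 2^{-(d-k)t_k},
    \end{equation*}
    where the sum is over all choices of $x_i \in R_{t_i}$ for which $\{x_0, \dots, x_k\}$ is a circuit with $k+1$ points.
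\end{lemma}

\begin{proof}
    Put $n_i \defeq 2^{t_i}$ and $P \defeq n_1 \cdots n_k$. The $k \times d$ matrix with rows $x_i - x_0$ has rank $k-1$, and any $k-1$ of its rows are independent. So its columns span $\lambda^\perp$ for some primitive $\lambda \in \Z^k$ with no zero entry. The columns lie in the box $\prod_i [-n_i,n_i]$, as does the origin. Writing $h(\lambda) \defeq \max_i |\lambda_i| n_i$, we see from Lemma~\ref{lem:lattice} that each column has $O(P/h(\lambda))$ possibilities once $\lambda$ is given. In particular, every $\lambda$ that occurs satisfies $n_k \le h(\lambda) \lesssim P$.

    Since no entry vanishes, at most $\prod_i (2L/n_i) = (2L)^k/P$ vectors $\lambda$ have $h(\lambda) \le L$. Summing over the $O(t_k+1)$ powers of two $L$ with $n_k \le L \lesssim P$, the number of matrices is
    \begin{equation*}
        O\left(\sum_L \frac{L^k}{P} \left(\frac{P}{L}\right)^d\right) \lesssim (t_k+1) P^{d-1} n_k^{k-d}.
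    \end{equation*}
    Each of them contributes $P^{-(d-1)}$ to the sum in the statement.
\end{proof}

Let $W_i(T)$ be the total mass of the members of $\cF_i$ contained in $B_T$, and let $W_i(s,T)$ be the contribution from those with bottom level $s$.

\begin{lemma}
\label{lem:mass}
    For $0 \le s \le T$, we have
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item $W_1(s,T) \lesssim (T+1) 2^s (T-s+1)^d$,
        \item $W_2(s,T) \lesssim (2^s + T + 1)(T-s+1)^{d+1}$,
        \item $W_3(s,T) \lesssim 2^s (T-s+1)^3$, and
        \item $W_0(T) \lesssim 2^{0.98T}$.
    \end{enumerate}
    Consequently, $W_1(T) \lesssim (T+1)2^T$ and $W_2(T) + W_3(T) \lesssim 2^T$.
\end{lemma}

\begin{proof}
    In parts (a)--(c), we fix a point $x_0 \in R_s$ of the set and the levels $t_i \in [s,T]$ of its other points $x_i$, and we bound the total mass of the choices for these other points. Summing over $x_0$ then costs a factor $2^s$, and summing over each $t_i$ costs a factor $T-s+1$.

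    (a) Members of $\cF_1$ are circuits, so this follows from Lemma~\ref{lem:circuit} with $k = d$.

    (b) Assume that $t_1 \le \dots \le t_{d+1}$, and let $m$ be the height of the hyperplane containing the set. There are $O(m^{d-1})$ hyperplanes of height $m$ through $x_0$. So by \eqref{eqn:plane}, the heights $m \le 2^s$ contribute $O(\sum_m m^{d-1} m^{-(d+1)}) = O(1)$. For $m > 2^s$, first choose $x_1, \dots, x_d$. These choices have total mass $O(T+1)$ by Lemma~\ref{lem:circuit}. The chosen points span the hyperplane and lie in $B_{t_{d+1}}$, so by \eqref{eqn:plane} the choices for $x_{d+1}$ have total mass $O(1/m) = O(2^{-s})$. Altogether we get $O(1 + (T+1)2^{-s})$, as required.

    (c) Here $d = 2$, and we repeat the argument of Ghosal and Goenka~\cite[Section~4]{GG}. Label the vertices so that a reflection swaps $x_0$ with $x_1$ and $x_2$ with $x_3$, and so that $t_2 \le t_3$. Put $n_i \defeq 2^{t_i}$. Let $v$ be a primitive vector parallel to $x_1 - x_0$ and $x_3 - x_2$, and let $v^\perp$ be its rotation through a right angle. Then $m \defeq \|v\|_\infty \le n_3$. Given $m$, there are $O(m)$ choices for $v$, and then $O(n_1/m)$ choices for $x_1$. Since
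    \begin{equation*}
        2x_2 - x_0 - x_1 = (x_2 - x_3) + (x_2 + x_3 - x_0 - x_1) \in \Z v + \Z v^\perp,
    \end{equation*}
    there are then $O(1 + n_2^2/m^2)$ choices for $x_2$, after which $x_3$ is determined. The total mass is
    \begin{equation*}
        O\left(\frac{1}{n_1n_2n_3} \sum_{m=1}^{n_3} n_1 \left(1 + \frac{n_2^2}{m^2}\right)\right) \lesssim \frac{1}{n_2} + \frac{n_2}{n_3} \lesssim 1.
    \end{equation*}

    (d) Suppose that $d \ge 3$. By Lemma~\ref{lem:circuit} with $k \le d-1$, each choice of levels contributes $O(2^s (T+1) 2^{-t_k}) = O(T+1)$. Hence $W_0(T) \lesssim (T+1)^{d+1}$. For $d = 2$, we quote \cite[Lemma~2.2~(e)]{GG}, which rests on work of Huxley and Konyagin~\cite{HK}. It states that the sum of $\prod_{x \in F} \|x\|_\infty^{-1}$, over all concyclic quadruples $F \subset B_T$ that are not isosceles trapezia, is $O(2^{0.98T})$. This suffices because $\rho(x) \le \|x\|_\infty^{-1}$.

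    The final assertion follows by summing (a)--(c) over $s$.
\end{proof}

\section{Short cycles}
\label{sec:cycles}

Short cycles will be detected by the following configurations. A \emph{tangle} is a sequence $(f_1, \dots, f_k)$ of $k \in \{2,3,4\}$ members of $\cF_1$, indexed modulo $k$, such that
\begin{itemize}
    \item the hyperplanes $H_1, \dots, H_k$ spanned by $f_1, \dots, f_k$ are distinct,
    \item there are distinct points $v_1, \dots, v_k$ with $v_i \in f_i \cap f_{i+1}$, and
    \item if $k \ge 3$, then each $f_i$ meets the union of the other sets only in $v_{i-1}$ and $v_i$.
\end{itemize}
The \emph{support} $f_1 \cup \dots \cup f_k$ of a tangle has at most $4d$ points. For every $k$, each $f_i$ meets the union of the other sets in at most $d$ points.

It will be enough to count tangles at a single scale. Fix an integer $N \ge 2$, and put $M \defeq N^{1/(5d)}$. In this section, the \emph{cost} of a choice of $r$ points from $[N]^d$ is $N^{-(d-1)r}$. The choices for one unconstrained point therefore have total cost $N$. Those for a point on a given hyperplane have total cost at most $1$, and those for a point on two given distinct hyperplanes have total cost at most $1/N$.

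Call a pair of distinct points $x, y \in [N]^d$ \emph{special} if $x - y$ is orthogonal to two linearly independent integer vectors of infinity norm at most $M$. Choosing these vectors, then $x$, and then $y$, we see that the special pairs have total cost $O(M^{2d})$.

\begin{lemma}
\label{lem:extend}
    Let $J \subset [N]^d$ with $1 \le |J| \le d$. The choices of further points that extend $J$ to a member $f \subset [N]^d$ of $\cF_1$ have total cost $O(\log N)$. If $J$ contains a pair that is not special, then the choices for which the hyperplane of $f$ has height greater than $M$ have total cost $O((\log N)/M)$.
\end{lemma}

\begin{proof}
    We may assume that $J$ is affinely independent. Let $r \defeq d+1-|J|$ be the number of further points. The integer vectors orthogonal to all differences of points of $J$ form a lattice $\Lambda$ of rank $r$, and the hyperplane of $f$ is determined by its primitive normal in $\Lambda$. By \eqref{eqn:plane}, any hyperplane that occurs has height $m \lesssim N^{d-1}$ and contributes $O(m^{-r})$ to the cost. There are $O(L^r)$ vectors of norm at most $L$ in $\Lambda$ for $L \ge 1$. So each of the $O(\log N)$ dyadic ranges of heights contributes $O(1)$, which proves the first claim.

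    For the second claim, it suffices to show that $\Lambda$ has $O(L^r/M)$ primitive vectors of norm at most $L$ whenever $L \ge M$. If $r = 1$, there are only two primitive vectors. If $r \ge 2$, cover the ball of radius $L$ in the span of $\Lambda$ by $O((L/M)^r)$ sets of diameter at most $M$. Since $J$ contains a pair that is not special, all vectors of $\Lambda$ of norm at most $M$ are parallel. So the points of $\Lambda$ in any one covering set are collinear, and there are at most $M+1$ of them. This gives $O(L^r/M^{r-1})$ vectors in all.
\end{proof}

\begin{lemma}
\label{lem:tangle}
    The sum of $N^{-(d-1)|F|}$ over all tangles with support $F \subset [N]^d$ is $O(N^{1-1/(6d)})$.
\end{lemma}

\begin{proof}
    First consider tangles in which every $H_i$ has height at most $M$. There are $O(M^{4d})$ choices for the normals. Choose $v_k$ at total cost $N$, which determines $H_k$ and $H_1$. For $i = 1, \dots, k-2$, choose $v_i \in H_i$ at total cost at most $1$, which determines $H_{i+1}$. Then choose $v_{k-1} \in H_{k-1} \cap H_k$ at total cost at most $1/N$. Every remaining point lies on a known hyperplane. So these tangles contribute $O(M^{4d})$.

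    For the other tangles, we may shift the indices so that $H_k$ has height greater than $M$. We reveal the sets $f_i$ one at a time, applying Lemma~\ref{lem:extend} with $J$ equal to the set of points of $f_i$ that have already been revealed. In both of the orders used below, we always have $1 \le |J| \le d$, and there are $O(1)$ choices for $J$.

    If $\{v_{k-1}, v_k\}$ is special, reveal this pair and then $f_k, f_1, \dots, f_{k-1}$. The total cost is $O(M^{2d} \log^4 N)$. Otherwise, reveal $v_k$ and then $f_1, \dots, f_k$. At the last step $J$ contains $v_{k-1}$ and $v_k$, so the second part of Lemma~\ref{lem:extend} applies. The total cost is then $O(N (\log^4 N)/M)$. Since $M = N^{1/(5d)}$, all three contributions are $O(N^{1-1/(6d)})$.
\end{proof}

\section{The host set}
\label{sec:host}

Let $Q \subset \N^d$ contain each point $x$ independently with probability $q(x) \defeq 2^{\eps t(x)} \rho(x)$. Thus
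\begin{equation}
\label{eqn:identity}
    \sigma(F) \, \Prob(F \subset Q) = \rho(F)
\end{equation}
for every finite set $F$. Since $(d+2)\eps \le \eta/5$, it follows that
\begin{equation}
\label{eqn:prob}
    \Prob(F \subset Q) \le 2^{\eta T/5} \rho(F) \quad \text{whenever } F \subseteq B_T \text{ and } |F| \le d+2.
\end{equation}
Call a finite set \emph{local} if its top level is at most $1+\eta$ times its bottom level.

To obtain Lemma~\ref{lem:host}~(e) at all scales, we use a weighted form of the deletion argument of R\"odl and Ruci\'nski~\cite{RR} (see also~\cite{JR}). For $i \in [3]$ and $T \ge 1$, let $\cG_{i,T}$ be the family of local members of $\cF_i$ with top level $T$.

\begin{lemma}
\label{lem:tail}
    Let $i \in [3]$ and $T \ge 1$. With probability at least $1 - 2^{-T}$, there is a set $E_{i,T}$ of at most $(d+2)T$ points, all with levels in $[T/2,T]$, such that
    \begin{equation*}
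        \sum_{F \in \cG_{i,T},\; F \subset Q \setminus E_{i,T}} \sigma(F) \le 2W_i(T).
    \end{equation*}
\end{lemma}

\begin{proof}
    We may assume that $W_i(T) > 0$. Let $\Sigma$ be the sum of $\sigma(F_1) \cdots \sigma(F_T)$ over all sequences of $T$ pairwise disjoint members of $\cG_{i,T}$ contained in $Q$. By independence and \eqref{eqn:identity}, we have $\E \Sigma \le W_i(T)^T$. Suppose that no suitable set $E_{i,T}$ exists. Then the displayed inequality fails whenever $E_{i,T}$ is taken to be a union of fewer than $T$ members of $\cG_{i,T}$. Summing over $F_T, F_{T-1}, \dots, F_1$ in turn gives $\Sigma > (2W_i(T))^T$. By Markov's inequality, this has probability at most $2^{-T}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:host}]
    We mark the following points of $Q$ for deletion, breaking ties by a fixed rule:
    \begin{enumerate}[label=(D\arabic*)]
        \item a point of top level in each member of $\cF_0$ contained in $Q$;
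        \item a point of top level in each nonlocal member of $\cF_1 \cup \cF_3$ contained in $Q$;
        \item a point of top level in the support of each tangle whose sets are local and contained in $Q$;
        \item each point $x$ that lies in more than $2^{2\eta t(x)}$ local members of $\cF_1 \cup \cF_3$ contained in $Q$.
    \end{enumerate}
    We claim that for $T \ge 1$, each rule marks $O(2^T)$ points of $R_T$ in expectation.

    For (D1), this follows from \eqref{eqn:prob} and Lemma~\ref{lem:mass}~(d). For (D2), a nonlocal set with top level $T$ has bottom level less than $T/(1+\eta) \le (1-\eta/2)T$. By \eqref{eqn:prob} and Lemma~\ref{lem:mass}~(a) and~(c), the expected number of relevant sets is
    \begin{equation*}
        O\left(2^{\eta T/5} (T+1)^{d+1} 2^{(1-\eta/2)T}\right) \lesssim 2^T.
    \end{equation*}

    For (D3), put $N \defeq 2^T$. If the sets of a tangle are local and its support $F$ has top level $T$, then every $x \in F$ has level at least $(1+\eta)^{-4} T \ge (1-4\eta)T$. Hence $q(x) \le N^{-(d-1)+4d\eta}$. As $|F| \le 4d$, we obtain
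    \begin{equation*}
        \Prob(F \subset Q) \le N^{16d^2\eta} N^{-(d-1)|F|}.
    \end{equation*}
    Since $16d^2\eta < 1/(6d)$, Lemma~\ref{lem:tangle} shows that the expected number of these tangles is $O(N)$.

    For (D4), a local set that meets $R_T$ lies in $B_{\lfloor (1+\eta)T \rfloor}$. By \eqref{eqn:prob} and Lemma~\ref{lem:mass}, the expected number of members of $\cF_1 \cup \cF_3$ contained in both $Q$ and this box is
    \begin{equation*}
        O\left((T+1) 2^{(1+\eta/5)(1+\eta)T}\right) \lesssim 2^{(1+2\eta)T}.
    \end{equation*}
    Each of them has at most $d+2$ points, so double counting completes the proof of the claim.

    By Markov's inequality, at most $\frac16 \cdot 2^{(1+\eps)T}$ points of $R_T$ are marked, with probability $1 - O(2^{-\eps T})$. The variable $|Q \cap R_T|$ is binomial with mean $(1-2^{-d})2^{(1+\eps)T}$. So by Chebyshev's inequality, it lies between $0.7 \cdot 2^{(1+\eps)T}$ and $2 \cdot 2^{(1+\eps)T}$ with probability $1 - O(2^{-T})$. By the Borel--Cantelli lemma, we may fix an outcome $Q$ and an integer $T_0 \ge 1$ such that these two statements, and the conclusion of Lemma~\ref{lem:tail} for each $i \in [3]$, hold for all $T \ge T_0$.

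    Form $V$ from $Q$ by deleting the marked points, the sets $E_{i,T}$ with $i \in [3]$ and $T \ge T_0$, and all points of level less than $T_0$. Property (a) holds by (D1). The sets $E_{i,T'}$ together contain only $O(T^2)$ points of $R_T$, and $0.7 - 1/6 > 1/2$, so (c) holds.

    By (a), any two points of a block lie in a member of $\cF_1$ contained in that block. By (D2), all members of $\cF_1 \cup \cF_3$ contained in $V$ are local. Hence (D4) gives (d). It also follows that every member of $\cF_2$ contained in $V$ is local, since a point of top level and a point of bottom level lie together in a local set. Property (e) now follows from Lemmas~\ref{lem:mass} and~\ref{lem:tail}.

    Finally, suppose that (b) fails, and take a shortest cycle, with blocks $e_1, \dots, e_k$ and points $v_1, \dots, v_k$. If $k \ge 3$, then minimality implies that $e_i \cap e_{i+1} = \{v_i\}$ and that nonconsecutive blocks are disjoint. For each $i$, choose a set $f_i \subseteq e_i$ of $d+1$ points containing $v_{i-1}$ and $v_i$. Each $f_i$ is a local member of $\cF_1$ and spans the hyperplane of $e_i$. So $(f_1, \dots, f_k)$ is a tangle of local sets contained in $V$, contrary to (D3).
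\end{proof}

\begin{remark}
\label{rem:spheres}
    For $d \ge 3$, the set in Theorem~\ref{thm:high} can be chosen with no $2d+2$ points on a sphere. Put $\gamma \defeq 1/(2d+2)$. By \cite[Lemma~3.2]{GGK}, every sphere contains $O(N^{d-2+\gamma})$ points of $[N]^d$. Consider sets of $2d+2$ cospherical points, with no $d+1$ on a hyperplane, whose levels are $t_1 \le \dots \le t_{2d+2} \le T$. The first $d+1$ points determine the sphere, so these sets have total mass
    \begin{equation*}
        O\Bigg(\prod_{i \le d+1} 2^{t_i} \prod_{i > d+1} 2^{-(1-\gamma)t_i}\Bigg) \lesssim 2^{T/2}.
    \end{equation*}
    The expected number of such sets in $Q \cap B_T$ is therefore $O((T+1)^{2d+2} 2^{T/2 + (2d+2)\eps T}) = O(2^T)$. So they can be included in (D1) with no other change to the proof.
\end{remark}

\end{document}
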